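\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbS}{\mathbb S^{n-1}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Resonances of trapping obstacles]{On the Number of Resonances of Trapping Obstacles in Odd Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An obstacle in $\bbR^n$, $n$ odd, has between $cr^{n-1}$ and $Cr^n$ Dirichlet resonances of modulus at most $r$, and it is an open problem whether the upper order is always attained. We prove that it is attained for an explicit class of obstacles which may be trapping, disconnected, and without any symmetry. The requirement is that the part of the boundary on which star-shapedness fails be enclosed by a surface that leaves the obstacle only through narrow gaps. For $n\equiv1\pmod 4$ a volume condition is added. The proof transfers the scattering determinant to the boundary and shows that the eigenfunctions responsible for its zeros on the imaginary axis are exponentially small on the enclosed part.

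Applications include any two strictly convex bodies in $\bbR^3$ at a sufficiently small distance, and thin-walled Helmholtz resonators with a narrow flared neck and an arbitrary cavity in every odd dimension.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

We begin with a classical theorem of Lax and Phillips \cite{LP69}, who showed in 1969 that every obstacle in an odd-dimensional space produces many purely imaginary resonances. For a general obstacle their estimate is, as far as we know, still the best lower bound on the number of all resonances. It is one power short of Melrose's upper bound \cite{Me84}. In this paper we supply the missing power for a class of trapping obstacles.

Some preparations are needed. Let $n\ge3$ be odd and let $\cO\subset\bbR^n$ be a compact obstacle with smooth boundary $\Gamma$ and outward unit normal $\nu$ (see Hypothesis \ref{h2.1}). The cut-off resolvent $\chi(H-\lambda^2)^{-1}\chi$ of the Dirichlet Laplacian $H$ in $\bbR^n\setminus\cO$ continues meromorphically from $\Im\lambda>0$ to the complex plane, and its poles are the resonances. We write $N(r)$ for the number of resonances of modulus at most $r$, and $N_0(r)$ for the number of purely imaginary ones among them, in both cases with multiplicity.

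\begin{theorem}[\cite{LP69}, \cite{Me84}]\label{t1.1}
There are $c,C>0$ such that, for all large $r$,
\begin{equation}\label{1.1}
cr^{n-1}\le N_0(r)\le N(r)\le Cr^n.
\end{equation}
If $\cO$ is star-shaped, then also $N_0(r)\le Cr^{n-1}$.
\end{theorem}

The open problem is whether $N(r)\ge cr^n$ for every obstacle; see \cite{DZ19}, \cite{Zw17} for background. This holds for balls \cite{St06}. It also holds under certain assumptions which provide a set of trapped rays of positive measure \cite{SZ93}, \cite{St99}. In even dimensions, Christiansen \cite{Ch17} proved maximal order of growth for every obstacle by estimating the scattering determinant on the imaginary axis. There the relevant eigenvalues are purely imaginary, so that no factor of the determinant can be small. In odd dimensions they are real, and the determinant takes the form
\begin{equation}\label{1.2}
s(i\sigma)=\prod_j\big(1+\kappa_j(\sigma)\big),\qquad \kappa_j(\sigma)\in\bbR,\quad\sigma>0.
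\end{equation}
A single eigenvalue that lingers near $-1$ can therefore ruin any lower bound.

Lax and Phillips showed that the $|\kappa_j|$ increase with $\sigma$ if $\cO$ is star-shaped. The derivative is an integral of $x\cdot\nu$ against the square of an eigenfunction. For a trapping obstacle, however, the set
\begin{equation}\label{1.3}
\Gamma_-=\{x\in\Gamma\,|\,x\cdot\nu(x)\le0\}
\end{equation}
is nonempty for every choice of the origin. Our main observation is that $\Gamma_-$ does no harm if it is screened. By this we mean that it lies inside a region $W$ whose boundary runs through the obstacle except at narrow gaps. Precisely, Hypothesis \ref{h3.1} asks that $\cO\subset B(0,R)$, that each point of $\partial W$ be within distance $w$ of a ball of radius $\rho\ge w$ contained in $\cO$, and that $\Gamma_-$ be contained in
\begin{equation}\label{1.4}
W_\delta=\{x\in W\,|\,\dist(x,\partial W)>\delta\},\qquad \delta=9Rw/\rho .
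\end{equation}
No further assumption is made on the shape of $\cO$ inside $W_\delta$. In Section \ref{s4} we prove the following result, in which
\begin{equation}\label{1.5}
\gamma_n=\frac{2(\pi/2)^{n-1}}{3\,(n-1)!\,\omega_n}
\end{equation}
and $\omega_n$ is the volume of the unit ball.

\begin{theorem}\label{t1.2}
Assume Hypothesis \ref{h3.1}. Then $N_0(r)\le Cr^{n-1}$ for large $r$. Suppose in addition that one of the following conditions holds:

$(a)$ $n\equiv3\pmod4$;

$(b)$ $W_\delta$ contains a closed ball of radius $a$, and $|\cO|<\gamma_na^n$.

\noindent Then there are $c,C>0$ such that, for all large $r$,
\begin{equation}\label{1.6}
cr^n\le N(r)\le Cr^n.
\end{equation}
\end{theorem}

Theorem \ref{t1.2} goes beyond the work cited above in the following respects.
$(i)$ It allows trapping without any assumption on the trapped set.
$(ii)$ It applies to any two strictly convex bodies in $\bbR^3$ that are close enough to each other (Corollary \ref{c4.4}). For two strictly convex bodies, the results of Ikawa \cite{Ik83} and G\'erard \cite{Ge88} account for $O(r)$ resonances in each horizontal strip, and we know of no earlier bound that improves on \eqref{1.1} for a general such pair.
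$(iii)$ It applies, in every odd dimension, to a family of Helmholtz resonators (cf.\ \cite{Be73}) with arbitrary cavities (Corollary \ref{c4.5}).
$(iv)$ It extends the upper bound on $N_0(r)$ in Theorem \ref{t1.1} to all screened obstacles.
The degenerate case $\Gamma_-=\emptyset$ needs none of the screening estimates, and our concern is with $\Gamma_-\ne\emptyset$.

We do not settle the problem for all obstacles. In particular, two convex bodies at a large distance are not covered.

Finally, we fix our notation. The open ball with center $z$ and radius $r$ is $B(z,r)$, and $|\cdot|$ also denotes Lebesgue measure. The symbol $\langle\cdot,\cdot\rangle$ is the $L^2$ pairing on $\Gamma$ or on $\bbS$, extended to dual Sobolev spaces, and $\|\cdot\|$ is the $L^2$ norm. All operators in Sections \ref{s2} and \ref{s3} have real kernels, and we work there with real functions. We write $s_j(A)$ for the approximation numbers of a bounded operator $A$, and $\cP_l$ for the span of the spherical harmonics of degree less than $l$, so that $\dim\cP_l\sim 2l^{n-1}/(n-1)!$. Positive constants $c,C$ may depend on the obstacle and on the data in Hypothesis \ref{h3.1}, but not on $\sigma$ or $r$. The facts from scattering theory that we use are collected in Appendix \ref{sA}.

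\section{The Scattering Determinant and Boundary Layer Operators}\label{s2}

In this section we express the scattering determinant on the imaginary axis through an eigenvalue problem on $\Gamma$. We then estimate the eigenvalues and compute their derivatives.

\begin{hypothesis}\label{h2.1}
Let $n\ge3$ be odd. Assume that $\cO\subset B(0,R)$ is the closure of a nonempty open set with $C^\infty$ boundary $\Gamma$, and that $\bbR^n\setminus\cO$ is connected.
\end{hypothesis}

Throughout Sections \ref{s2} and \ref{s3} we take $\sigma\ge1$. For $g\in L^2(\bbS)$ put
\begin{equation}\label{2.1}
u_g(x)=\int_{\bbS}e^{\sigma\omega\cdot x}g(\omega)\,d\omega,\qquad Eg=u_g|_\Gamma,\qquad (Jg)(\omega)=g(-\omega).
\end{equation}
Then $\Delta u_g=\sigma^2u_g$ in $\bbR^n$. If $g$ is a spherical harmonic of degree $l$, the Funk--Hecke formula gives $u_g(r\theta)=b_l(\sigma r)g(\theta)$, where
\begin{equation}\label{2.2}
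b_l(t)=(2\pi)^{n/2}t^{1-n/2}I_{l+n/2-1}(t)=2\pi^{n/2}\sum_{m=0}^\infty\frac{(t/2)^{l+2m}}{m!\,\Gamma(l+m+n/2)}.
\end{equation}
(Here, and only in this series, $\Gamma(\cdot)$ is the Gamma function.) Expanding the exponential in \eqref{2.1} and using $\sum_{j\ge l}t^j/j!\le e^{et-l}$, one finds
\begin{equation}\label{2.3}
|u_g(x)|+\sigma^{-1}|\nabla u_g(x)|\le Ce^{e\sigma|x|-l}\|g\|\qquad\text{if } g\perp\cP_l .
\end{equation}

Next, let $G_\sigma(x-y)$ be the kernel of $(-\Delta+\sigma^2)^{-1}$ in $\bbR^n$, and let $\cS_\sigma$ be the single layer operator on $\Gamma$ with this kernel. It is an isomorphism from $H^{-1/2}(\Gamma)$ onto $H^{1/2}(\Gamma)$ which depends analytically on $\sigma$, and its inverse preserves $C^\infty(\Gamma)$; see \cite{Mc00}. Since $\langle\phi,\cS_\sigma\phi\rangle$ is the quadratic form of $(-\Delta+\sigma^2)^{-1}$ at the distribution $\phi\,\delta_\Gamma$, the trace theorem gives
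\begin{equation}\label{2.4}
c\sigma^{-2}\|\phi\|^2_{H^{-1/2}(\Gamma)}\le\langle\phi,\cS_\sigma\phi\rangle\le C\|\phi\|^2_{H^{-1/2}(\Gamma)}\le C\|\phi\|^2 .
\end{equation}
We also introduce
\begin{equation}\label{2.5}
F_\sigma=\varepsilon c_\sigma EJE^*,\qquad \varepsilon=(-1)^{(n+1)/2},\qquad c_\sigma=\pi(2\pi)^{-n}\sigma^{n-2}.
\end{equation}
The kernel of $F_\sigma$ is $\Phi_\sigma(x-y)$, where $\Phi_\sigma(x)=\varepsilon c_\sigma b_0(\sigma|x|)$. We denote by $\kappa_j(\sigma)$ the nonzero eigenvalues, repeated according to multiplicity, of the problem
\begin{equation}\label{2.6}
F_\sigma\phi=\kappa\,\cS_\sigma\phi,\qquad\phi\in H^{-1/2}(\Gamma).
\end{equation}
After identifying $H^{1/2}(\Gamma)$ with $H^{-1/2}(\Gamma)$ by the Riesz map, these are the nonzero eigenvalues of the analytic family $\cS_\sigma^{-1/2}F_\sigma\cS_\sigma^{-1/2}$ of real symmetric trace class operators. Locally they therefore form analytic branches with real analytic eigenvectors \cite[Chs.\ II, VII]{Ka80}. The eigenfunctions are smooth.

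\begin{lemma}\label{l2.2}
Assume Hypothesis \ref{h2.1}. Then \eqref{1.2} holds for $\sigma\ge1$, and
\begin{equation}\label{2.7}
\sum_j\min\{1,|\kappa_j(\sigma)|\}\le C\sigma^{n-1}.
\end{equation}
\end{lemma}

\begin{proof}
At $\lambda=i\sigma$, formula \eqref{A.3} reads $S(i\sigma)=I+\varepsilon c_\sigma E^*\cS_\sigma^{-1}EJ$. We use the identity $\det(I+AB)=\det(I+BA)$ to move the determinant to the boundary, as in \cite[Sect.\ 4]{GMZ07}. This gives $s(i\sigma)=\det(I+F_\sigma\cS_\sigma^{-1})$, which is \eqref{1.2}.

To prove \eqref{2.7}, suppose that $g=E^*\phi$ is orthogonal to $\cP_l$. By \eqref{2.3},
\[
\|g\|^2=\langle\phi,Eg\rangle\le C\sigma e^{eR\sigma-l}\|\phi\|_{H^{-1/2}(\Gamma)}\|g\|.
\]
Together with \eqref{2.4} this yields
\[
|\langle\phi,F_\sigma\phi\rangle|\le c_\sigma\|g\|^2\le e^{C_0\sigma-2l}\langle\phi,\cS_\sigma\phi\rangle
\]
on a subspace of codimension at most $\dim\cP_l$. Take $l=\lceil C_0\sigma\rceil+m$ with $m=0,1,\dots$. By the min-max principle, at most $C(\sigma+m)^{n-1}$ eigenvalues have modulus greater than $e^{-2m}$. Summation over $m$ proves \eqref{2.7}.
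\end{proof}

To an eigenfunction $\phi$ of \eqref{2.6} with eigenvalue $\kappa\ne0$ we attach the functions
\begin{equation}\label{2.8}
g=\varepsilon c_\sigma\kappa^{-1}JE^*\phi,\qquad u=u_g,\qquad v=G_\sigma*(\phi\,\delta_\Gamma),\qquad U=u-v.
\end{equation}
Thus $\Phi_\sigma*(\phi\,\delta_\Gamma)=\kappa u$. By \eqref{2.6}, $u$ and $v$ agree on $\Gamma$. Both solve $(\Delta-\sigma^2)u=0$ in the interior of $\cO$, so they agree on $\cO$. Let $\nabla v_\mp$ be the limits of $\nabla v$ on $\Gamma$ from inside and from outside $\cO$. The jump relation $\nabla v_--\nabla v_+=\phi\,\nu$ shows that
\begin{equation}\label{2.9}
U=0\text{ on }\cO,\qquad \Delta U=\sigma^2U\text{ in }\bbR^n\setminus\cO,\qquad \partial_\nu U=\phi\text{ on }\Gamma,
\end{equation}
where the normal derivative is taken from outside.

The next formula is the mechanism behind the monotonicity theorem of Lax and Phillips \cite{LP69}. We include a proof in our setting.

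\begin{lemma}\label{l2.3}
Assume Hypothesis \ref{h2.1}. Let $\kappa(\sigma)\ne0$ be an analytic eigenvalue branch of \eqref{2.6}, with analytic eigenfunction $\phi$. Then
\begin{equation}\label{2.10}
\frac{\sigma\kappa'(\sigma)}{\kappa(\sigma)}=\frac{\int_\Gamma(x\cdot\nu)\,\phi^2}{\langle\phi,\cS_\sigma\phi\rangle}.
\end{equation}
\end{lemma}

\begin{proof}
Differentiating \eqref{2.6} gives $\kappa'\langle\phi,\cS_\sigma\phi\rangle=\langle\phi,(F_\sigma'-\kappa\cS_\sigma')\phi\rangle$. Both $K_\sigma=\Phi_\sigma$ and $K_\sigma=G_\sigma$ are even functions of the form $\sigma^{n-2}K_1(\sigma x)$. Hence $\sigma\partial_\sigma K_\sigma=(n-2)K_\sigma+x\cdot\nabla K_\sigma$, and $\nabla K_\sigma$ is odd. By the symmetry in $x$ and $y$, we may replace $(x-y)\cdot\nabla K_\sigma(x-y)$ by $2x\cdot\nabla K_\sigma(x-y)$ in the double integrals. For $G_\sigma$ we do this on the set $|x-y|>\eta$ and let $\eta\to0$. The resulting principal value of $\nabla G_\sigma*(\phi\,\delta_\Gamma)$ is $\frac12(\nabla v_-+\nabla v_+)$. Therefore
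\begin{align*}
\sigma\langle\phi,F'_\sigma\phi\rangle&=(n-2)\kappa\langle\phi,\cS_\sigma\phi\rangle+2\kappa\int_\Gamma\phi\;x\cdot\nabla u,\\
\sigma\langle\phi,\cS'_\sigma\phi\rangle&=(n-2)\langle\phi,\cS_\sigma\phi\rangle+\int_\Gamma\phi\;x\cdot(\nabla v_-+\nabla v_+).
\end{align*}
Since $\nabla u=\nabla v_-$ on $\Gamma$, the jump relation now gives \eqref{2.10}.
\end{proof}

\section{Screened Obstacles and Monotonicity of Eigenvalues}\label{s3}

This section is devoted to the screening estimates. We show that $u_g$ can grow only slightly across a narrow gap, whereas it must decay at the full rate $\sigma$ behind the gap. Recall the definitions \eqref{1.3} and \eqref{1.4}.

\begin{hypothesis}\label{h3.1}
Assume Hypothesis \ref{h2.1}. Suppose that there are a bounded open set $W\subset\bbR^n$ and numbers $\rho>0$ and $0\le w\le\rho$ with the following properties:

$(i)$ Every point of $\partial W$ is at distance at most $w$ from a closed ball of radius $\rho$ contained in $\cO$.

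$(ii)$ $\Gamma_-\subset W_\delta$, where $\delta=9Rw/\rho$.
\end{hypothesis}

We start with an inequality of Bernstein--Walsh type. The point is that its exponent is proportional to the width $w$ of the gaps.

\begin{lemma}\label{l3.2}
Assume Hypothesis \ref{h3.1}. Then, for all $g\in L^2(\bbS)$,
\begin{equation}\label{3.1}
\sup_{\partial W}|u_g|\le C\sigma^{n}e^{\delta\sigma}\|Eg\|+Ce^{-2R\sigma}\|g\|.
\end{equation}
\end{lemma}

\begin{proof}
Let $y\in\partial W$. Choose $z$ with $\overline{B(z,\rho)}\subset\cO$ and $|y-z|\le\rho+w$. Note that $|z|+\rho\le R$. We have $u_g(z+x)=u_h(x)$ with $h(\omega)=e^{\sigma\omega\cdot z}g(\omega)$. Put $l_0=\lceil8R\sigma\rceil$ and write $h=h'+h''$, where $h'\in\cP_{l_0}$ and $h''\perp\cP_{l_0}$.

Since $|y-z|\le2\rho$ and $|z|+2e\rho\le2eR<6R$, the estimate \eqref{2.3} gives
\[
|u_{h''}(y-z)|\le Ce^{2e\rho\sigma-8R\sigma}e^{|z|\sigma}\|g\|\le Ce^{-2R\sigma}\|g\|.
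\]

To estimate $u_{h'}$, observe that $u_g^2$ is subharmonic. It is therefore bounded in $\cO$ by the harmonic function with boundary values $(Eg)^2$. The Poisson kernel of $\cO$ is bounded at points whose distance from $\Gamma$ is at least $\rho$. Hence the mean of $u_g^2$ over $\partial B(z,\rho)$ is at most $C\|Eg\|^2$. By orthogonality of spherical harmonics,
\begin{equation}\label{3.2}
\|u_{h'}(\rho\,\cdot)\|_{L^2(\bbS)}\le C\|Eg\|.
\end{equation}
The recurrence $I_\mu'(t)=I_{\mu+1}(t)+(\mu/t)I_\mu(t)$ and the inequality $I_{\mu+1}\le I_\mu$ imply
\[
0\le b_l'(t)/b_l(t)\le1+l/t .
\]
For $l<l_0$ and $r\le\rho+w$ we conclude that
\begin{equation}\label{3.3}
b_l(\sigma r)\le e^{\sigma w}(1+w/\rho)^{l}\,b_l(\sigma\rho)\le e^{\sigma w(1+8R/\rho)}b_l(\sigma\rho)\le e^{\delta\sigma}b_l(\sigma\rho).
\end{equation}
Finally, on $\cP_{l_0}$ the supremum norm is at most $C(\dim\cP_{l_0})^{1/2}$ times the $L^2$ norm. Combining this with \eqref{3.2} and \eqref{3.3} yields $|u_{h'}(y-z)|\le C\sigma^ne^{\delta\sigma}\|Eg\|$.
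\end{proof}

The decay behind the gaps is a consequence of the maximum principle.

\begin{lemma}\label{l3.3}
Let $V$ be continuous on $\overline W$, and suppose that $\Delta V=\sigma^2V$ on the open set $\{x\in W\,|\,V(x)\ne0\}$. Then
\begin{equation}\label{3.4}
|V(x)|\le C\sigma^ne^{-\sigma\dist(x,\partial W)}\sup_{\partial W}|V|,\qquad x\in W.
\end{equation}
\end{lemma}

\begin{proof}
Let $M=\sup_{\partial W}|V|$ and $d=\dist(x,\partial W)$. The maximum principle on the sets $\{\pm V>0\}$ gives $|V|\le M$ in $W$. On $B(x,d)\cap\{\pm V>0\}$ we now compare $\pm V$ with the positive solution $y\mapsto Mb_0(\sigma|y-x|)/b_0(\sigma d)$. This gives $|V(x)|\le Mb_0(0)/b_0(\sigma d)$. It remains to use $b_0(t)\ge c(1+t)^{-n}e^t$.
\end{proof}

We can now extend the monotonicity of Lax and Phillips to screened obstacles. The extension is confined to large $\sigma$ and to eigenvalues that are not small, and this is all we shall need.

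\begin{theorem}\label{t3.4}
Assume Hypothesis \ref{h3.1}. Then there are $\sigma_0\ge1$ and $c_0>0$ such that every analytic eigenvalue branch of \eqref{2.6} satisfies
\begin{equation}\label{3.5}
\sigma\kappa'(\sigma)/\kappa(\sigma)\ge c_0\qquad\text{whenever }\sigma\ge\sigma_0\text{ and }|\kappa(\sigma)|\ge1/2.
\end{equation}
\end{theorem}

\begin{proof}
Let $\phi$ be an eigenfunction with $\|\phi\|=1$ and $|\kappa|\ge1/2$. Define $g,u,v,U$ by \eqref{2.8}, and put $f=Eg=\cS_\sigma\phi$. From \eqref{2.4} and \eqref{2.8},
\begin{equation}\label{3.6}
\|f\|\le C,\qquad\|g\|\le C\sigma^{n-2}e^{R\sigma}.
\end{equation}
The lower bound on $|\kappa|$ is used in the second of these estimates. Lemma \ref{l3.2} now yields
\begin{equation}\label{3.7}
\sup_{\partial W}|u|\le C\sigma^ne^{\delta\sigma}.
\end{equation}

Next we estimate $v$. By \eqref{2.1} and \eqref{3.6}, $\|f\|_{H^m(\Gamma)}\le C_m\sigma^{m+n}e^{2R\sigma}$ for every $m$. For $m>n$, Sobolev embedding and interpolation give
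\[
\sup_\Gamma|f|\le C\|f\|_{H^n(\Gamma)}\le C_m\|f\|^{1-n/m}\|f\|_{H^m(\Gamma)}^{n/m}.
\]
Since $m$ is arbitrary, $\sup_\Gamma|f|\le C_\eta e^{\eta\sigma}$ for every $\eta>0$. The function $v$ is continuous, tends to zero at infinity, and solves $\Delta v=\sigma^2v$ off $\Gamma$. Hence $|v|\le\sup_\Gamma|f|$ on $\bbR^n$. Together with \eqref{3.7} this shows that
\begin{equation}\label{3.8}
\sup_{\partial W}|U|\le C_\eta e^{(\delta+\eta/2)\sigma}\qquad\text{for every }\eta>0.
\end{equation}

The set $\Gamma_-$ is compact and $W_\delta$ is open. We may therefore fix $\eta>0$ and a neighborhood $\Gamma'$ of $\Gamma_-$ in $\Gamma$ such that the $\eta$-neighborhood of $\Gamma'$ in $\bbR^n$ lies in $W_{\delta+2\eta}$. By \eqref{2.9}, Lemma \ref{l3.3} applies to $U$. With \eqref{3.8} it gives $|U|\le Ce^{-\eta\sigma}$ on that $\eta$-neighborhood. Since $U=0$ on $\Gamma$ and $\Delta U=\sigma^2U$ outside $\cO$, the boundary gradient estimate for Poisson's equation yields
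\begin{equation}\label{3.9}
\sup_{\Gamma'}|\phi|=\sup_{\Gamma'}|\partial_\nu U|\le C\sigma^2e^{-\eta\sigma}.
\end{equation}

On $\Gamma\setminus\Gamma'$ one has $x\cdot\nu\ge c_1$ for some $c_1>0$. Consequently,
\[
\int_\Gamma(x\cdot\nu)\,\phi^2\ge c_1-C\sigma^4e^{-2\eta\sigma}\ge c_1/2
\]
for large $\sigma$. Lemma \ref{l2.3} and \eqref{2.4} complete the proof.
\end{proof}

The same estimates show that a screened obstacle has, up to exponentially weighted counting, as many large eigenvalues as a solid ball inside the screen. We need this only under condition $(b)$ of Theorem \ref{t1.2}.

\begin{lemma}\label{l3.5}
Assume Hypothesis \ref{h3.1}, and suppose that $W_\delta$ contains a closed ball $B$ of radius $a$. Then
\begin{equation}\label{3.10}
\liminf_{\sigma\to\infty}\ \sigma^{-n}\sum_j\log^+|\kappa_j(\sigma)|\ge\frac{2a^n}{3\cdot4^{n-1}(n-1)!}.
\end{equation}
\end{lemma}

\begin{proof}
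In this proof $E$ is regarded as a map into $L^2(\Gamma)$. Define
\[
E_Bg=u_g|_{\partial B}\in L^2(\partial B),\qquad Xg=(Eg,e^{-2R\sigma}g)\in L^2(\Gamma)\oplus L^2(\bbS).
\]
The distance from $B$ to $\partial W$ exceeds $\delta$. Lemmas \ref{l3.2} and \ref{l3.3} therefore give $\|E_Bg\|\le\|Xg\|$ for all $g$, once $\sigma$ is large. Thus $E_B=YX$ with a contraction $Y$, and $E_BJE_B^*=Y(XJX^*)Y^*$. Since $\|E\|\le Ce^{R\sigma}$, the operator $XJX^*$ differs from $EJE^*\oplus0$ by $O(e^{-R\sigma})$ in norm. Hence
\begin{equation}\label{3.11}
s_j(EJE^*)\ge s_j(E_BJE_B^*)-1
\end{equation}
for all $j$ and large $\sigma$.

The operator $E_BJE_B^*$ has the translation invariant kernel $b_0(\sigma|x-y|)$. On the spherical harmonics of degree $l$ on $\partial B$ its eigenvalue is $(-1)^la^{n-1}b_l(t)^2$, where $t=a\sigma$. For $l\le t/4$ we keep only the term $m=\lfloor t/4\rfloor$ in \eqref{2.2}. Using $m!\le(t/4)^m$ and $(l+m)!\le(t/2)^{l+m}$, we obtain
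\[
b_l(t)\ge c\,t^{-n}2^{t/4}.
\]
Note that $\frac12\log2>\frac13$. By \eqref{3.11}, the upper bound in \eqref{2.4}, and the min-max principle applied to $\pm F_\sigma$, the problem \eqref{2.6} has, for large $\sigma$, at least
\[
\dim\cP_{\lfloor t/4\rfloor}=\frac{2+o(1)}{(n-1)!}\,(t/4)^{n-1}
\]
eigenvalues of modulus greater than $e^{t/3}$. This proves \eqref{3.10}.
\end{proof}

\section{A Lower Bound of Maximal Order}\label{s4}

In this section we prove Theorem \ref{t1.2} and derive its applications. We compare two estimates for $s(i\sigma)$: an upper bound that holds if resonances are scarce, and a lower bound that follows from Theorem \ref{t3.4}. The use of the growth of $s$ on the imaginary axis to count resonances follows Christiansen \cite{Ch05}, \cite{Ch17}. To obtain a bound for all large $r$, we work locally and take Melrose's Weyl law \eqref{A.2} into account. Put
\[
\mathsf v=(2\pi)^{-n}\omega_n|\cO|>0 .
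\]

\begin{lemma}\label{l4.1}
Assume Hypothesis \ref{h2.1}, and suppose that $N(r)/r^n\to0$ along a sequence $r\to\infty$. Then, along this sequence,
\begin{equation}\label{4.1}
\log|s(i\sigma)|\le-2\pi\varepsilon\mathsf v\,\sigma^n+o(r^n)\qquad\text{uniformly for }0<\sigma\le r/4 .
\end{equation}
\end{lemma}

\begin{proof}
Let $D_t=\{z\,|\,|z|\le t,\ \Im z\ge0\}$. By Theorem \ref{tA.1}, the function $z\mapsto s(rz)$ has $N=N(r)$ zeros $z_1,\dots,z_N$ in $D_1$, none of them real. Put
\[
P(z)=\prod_{j=1}^N\frac{z-z_j}{z-\overline{z_j}} .
\]
Then $|P|\le1$ on $D_1$ and $|P|=1$ on $\bbR$. Write $s(rz)=P(z)e^{h(z)}$ with $h$ holomorphic near $D_1$. On $[-1,1]$ one has $\Re h=0$, and a continuous argument of $P$ varies by at most $2\pi N$. By \eqref{A.2}, the branch of $h$ can be chosen so that
\begin{equation}\label{4.2}
r^{-n}h(x)\to-2\pi i\mathsf v\,x^n\qquad\text{uniformly on }[-1,1].
\end{equation}

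On the semicircle $|z|=t\le1$ in $D_1$ we have
\[
-\log|P(z)|\le\sum_{j=1}^N\log\frac2{\big|t-|z_j|\big|}.
\]
The mean of the right-hand side over $t\in(1/2,1)$ is at most $CN$. For some such $t$, \eqref{A.1} therefore gives $\Re h\le Cr^n$ on the semicircle. By the maximum principle the same bound holds on $D_{1/2}$.

Thus the holomorphic functions
\[
\exp\big(r^{-n}h(z)\big)-\exp\big(-2\pi i\mathsf vz^n\big)
\]
are uniformly bounded on $D_{1/2}$. By \eqref{4.2} they tend to zero uniformly on $[-1/2,1/2]$. The two-constants theorem \cite[Sect.\ 4.3]{Ra95} shows that they tend to zero uniformly on the segment $[0,i/4]$. Taking moduli, we obtain
\[
r^{-n}\Re h(iy)\to\Re\big(-2\pi i\mathsf v(iy)^n\big)=-2\pi\varepsilon\mathsf v\,y^n
\]
uniformly for $0\le y\le1/4$. Since $\log|s(rz)|\le\Re h(z)$, this proves \eqref{4.1}.
\end{proof}

Let $\mu_1(\sigma)\le\mu_2(\sigma)\le\dots$ be the negative eigenvalues of \eqref{2.6}, with the list continued by zeros if it is finite. Each $\mu_j$ is continuous. Where it is nonzero, it coincides on either side of a given point with an analytic branch. By Theorem \ref{t3.4}, its one-sided derivatives satisfy
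\begin{equation}\label{4.3}
\mu_j'(\sigma)\le-c_0/(2\sigma)\qquad\text{if }\sigma\ge\sigma_0\text{ and }\mu_j(\sigma)\le-1/2 .
\end{equation}
In particular, $\min\{\mu_j,-1/2\}$ is nonincreasing on $[\sigma_0,\infty)$. Moreover, \eqref{2.7} shows that
\begin{equation}\label{4.4}
\mu_j(\sigma)\le-1/2\quad\text{implies}\quad j\le C\sigma^{n-1}.
\end{equation}

\begin{lemma}\label{l4.2}
Assume Hypothesis \ref{h3.1}. Then for every large $r$ there is $\sigma\in[r,2r]$ such that
\begin{equation}\label{4.5}
\log|s(i\sigma)|\ge\sum_j\log^+|\kappa_j(\sigma)|-Cr^{n-1}\log r .
\end{equation}
\end{lemma}

\begin{proof}
Let $0<\eta<1/2$. By \eqref{4.3}, the set of $\sigma\in[r,2r]$ with $|1+\mu_j(\sigma)|\le\eta$ is an interval of length at most $8\eta r/c_0$. By \eqref{4.4} it is empty unless $j\le Cr^{n-1}$. If $\eta=cr^{1-n}$ with $c$ small, these intervals do not cover $[r,2r]$. Hence there is $\sigma\in[r,2r]$ such that $|1+\kappa_j(\sigma)|>\eta$ for all $j$.

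For this $\sigma$, each of the at most $Cr^{n-1}$ eigenvalues with $|\kappa_j|\ge1/2$ satisfies
\[
|1+\kappa_j|\ge(\eta/2)\max\{1,|\kappa_j|\}.
\]
The remaining ones satisfy $\log|1+\kappa_j|\ge-2|\kappa_j|$. Now \eqref{4.5} follows from \eqref{1.2} and \eqref{2.7}.
\end{proof}

We are ready to prove the principal result.

\begin{proof}[Proof of Theorem \ref{t1.2}]
Let $\sigma_*\ge\sigma_0$. By Theorem \ref{t3.4}, every analytic branch with $\kappa(\sigma_*)=-1$ has nonzero derivative at $\sigma_*$. By \eqref{1.2}, the order of the zero of $s$ at $i\sigma_*$ is therefore the number of $j$ with $\mu_j(\sigma_*)=-1$. By \eqref{4.3}, each $\mu_j$ takes the value $-1$ at most once on $[\sigma_0,\infty)$. Thus \eqref{4.4} and Theorem \ref{tA.1} give $N_0(r)\le N_0(\sigma_0)+Cr^{n-1}$.

The upper bound in \eqref{1.6} is contained in Theorem \ref{t1.1}. Suppose that the lower bound fails, so that $N(r)/r^n\to0$ along a sequence $r\to\infty$. Choose $\sigma\in[r/8,r/4]$ according to Lemma \ref{l4.2}. Combining \eqref{4.1} and \eqref{4.5}, we obtain
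\begin{equation}\label{4.6}
\sigma^{-n}\sum_j\log^+|\kappa_j(\sigma)|\le-2\pi\varepsilon\mathsf v+o(1).
\end{equation}
If $n\equiv3\pmod4$, then $\varepsilon=1$ and the right-hand side is eventually negative, which is impossible. If $(b)$ holds, then \eqref{4.6} and Lemma \ref{l3.5} give
\[
\frac{2a^n}{3\cdot4^{n-1}(n-1)!}\le2\pi\mathsf v=(2\pi)^{1-n}\omega_n|\cO|.
\]
This says that $|\cO|\ge\gamma_na^n$, contrary to $(b)$.
\end{proof}

\begin{remark}\label{r4.3}
Hypothesis \ref{h3.1} is used in the proof of \eqref{1.6} under $(a)$ only to find one $\sigma$ in each dyadic interval at which no eigenvalue is extremely close to $-1$. We do not know how to find such a $\sigma$ for an arbitrary obstacle. For $n\equiv1\pmod4$ the right-hand side of \eqref{4.6} is positive, which is the reason for the volume condition in $(b)$. We have made no attempt to optimize the constants in \eqref{1.4} and \eqref{1.5}.
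\end{remark}

We conclude with two applications. In the first, strictly convex means that the boundary contains no line segment; no assumption on the curvature is needed.

\begin{corollary}\label{c4.4}
Let $\cO_+$ and $\cO_-$ be strictly convex bodies in $\bbR^n$ with $C^\infty$ boundaries, touching at the origin and lying in the half-spaces $\{\pm x\cdot e_n\ge0\}$, respectively. Put
\[
\cO^t=(\cO_++te_n)\cup(\cO_--te_n).
\]
Then there is $t_0>0$ such that $\cO^t$ satisfies Hypothesis \ref{h3.1} for $0<t<t_0$. In particular, if $n\equiv3\pmod4$, then \eqref{1.6} holds for $\cO^t$.
\end{corollary}

\begin{proof}
Fix $R$ such that $\cO^t\subset B(0,R)$ for $0\le t\le1$. Fix $\rho>0$ such that $\overline{B(\pm\rho e_n,\rho)}\subset\cO_\pm$. Put $L=\rho^2/(18R)$ and $W=B(0,L)$.

If $|y|=L$, then the distance from $y$ to one of the points $\pm(\rho+t)e_n$ is at most
\[
\big(L^2+(\rho+t)^2\big)^{1/2}\le\rho+t+L^2/(2\rho).
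\]
Hence Hypothesis \ref{h3.1}\,$(i)$ holds with $w=t+L^2/(2\rho)$. For small $t$ one has $w\le\rho$ and $\delta=9Rt/\rho+L/4<L/2$.

By strict convexity, $x\cdot\nu>0$ on $\partial\cO_\pm\setminus\{0\}$. Thus $x\cdot\nu\ge m>0$ at all points of $\partial\cO_\pm$ with $|x|\ge L/4$. The translations by $\pm te_n$ change $x\cdot\nu$ by at most $t$. If $t<\min\{m,L/4\}$, it follows that $\Gamma_-\subset B(0,L/2)\subset W_\delta$.
\end{proof}

The second application concerns resonators. The obstacle is completely arbitrary inside the unit ball, and it may have any finite number of components there.

\begin{corollary}\label{c4.5}
Assume Hypothesis \ref{h2.1}. Let $\tau>0$, and let $\mathcal C$ be an open circular cone with vertex $0$ and half-angle $\theta\le\tau^2/(5R^2)$. Suppose that
\[
\{x\,|\,1\le|x|\le1+4\tau\}\setminus\mathcal C\subset\cO,
\]
and that $x\cdot\nu>0$ at all points of $\Gamma$ with $|x|\ge1$. Then $N_0(r)\le Cr^{n-1}$ for large $r$. Moreover, \eqref{1.6} holds if $n\equiv3\pmod4$, and it holds in every odd dimension if $|\cO|<\gamma_n$.
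\end{corollary}

\begin{proof}
Take $W=B(0,1+2\tau)$ and $\rho=\tau$. Let $y\in\partial W\setminus\mathcal C$. Since $\mathcal C$ is an open convex cone, there is a unit vector $p$ with $p\cdot y\ge0$ and $p\cdot x<0$ on $\mathcal C$. The closed ball with center $y+\tau p$ and radius $\tau$ contains $y$, does not meet $\mathcal C$, and lies within distance $2\tau$ of $y$. It is therefore contained in $\cO$.

Every other point of $\partial W$ is within distance $(1+2\tau)\theta\le R\theta$ of such a point $y$. Thus Hypothesis \ref{h3.1}\,$(i)$ holds with $w=\tau^2/(5R)\le\rho$, and then $\delta=9\tau/5<2\tau$. Consequently, $W_\delta$ contains the closed unit ball, which in turn contains $\Gamma_-$. Theorem \ref{t1.2} applies with $a=1$.
\end{proof}

Examples for Corollary \ref{c4.5} are obtained by piercing a spherical shell with a narrow horn whose angular width increases with $|x|$, rounding the edges, and placing arbitrary bodies in the cavity. The volume condition is met if the shell is thin and these bodies have small volume.

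\appendix
\section{Properties of the Scattering Determinant}\label{sA}

This appendix records the known results used above. Assume Hypothesis \ref{h2.1}, and let $S(\lambda)$, $\lambda>0$, be the scattering matrix of $H$, acting in $L^2(\bbS)$. We normalize it so that $S(\lambda)-I$ is of trace class and so that, for the unit ball in $\bbR^3$, $S(\lambda)$ acts on constants as multiplication by $e^{-2i\lambda}$. Put $s(\lambda)=\det S(\lambda)$.

\begin{theorem}\label{tA.1}
$(i)$ {\rm(\cite{LP89}, \cite[Ch.\ 4]{DZ19})} The functions $S$ and $s$ extend meromorphically to $\mathbb C$ and are holomorphic near $\{\Im\lambda\ge0\}$. For real $\lambda$ one has $|s(\lambda)|=1$ and $s(-\lambda)=\overline{s(\lambda)}$. The zeros of $s$ in $\Im\lambda>0$ are the complex conjugates of the resonances, with the same multiplicities.

$(ii)$ {\rm(\cite{PZ99}, \cite{PZ01})} One has
\begin{equation}\label{A.1}
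|s(\lambda)|\le Ce^{C|\lambda|^n},\qquad\Im\lambda\ge0 .
\end{equation}

$(iii)$ {\rm(\cite{Me88})} For real $\lambda$ one has $s(\lambda)=e^{-2\pi i\xi(\lambda)}$, where $\xi$ is continuous and
\begin{equation}\label{A.2}
\xi(\lambda)=(2\pi)^{-n}\omega_n|\cO|\,\lambda^n+O\big(1+|\lambda|^{n-1}\big).
\end{equation}
\end{theorem}

We also use the representation of $S(\lambda)$ by boundary layers (cf.\ \cite{EP95} for its planar form). Let $\cS(\lambda)$ be the single layer operator on $\Gamma$ for the outgoing fundamental solution of $-\Delta-\lambda^2$, so that $\cS(i\sigma)=\cS_\sigma$. It is invertible if $\Im\lambda>0$, and also if $\lambda>0$ and $\lambda^2$ is not a Dirichlet eigenvalue of the interior of $\cO$. For such real $\lambda$, the wave scattered from an incident wave with trace $f$ is the single layer potential with density $-\cS(\lambda)^{-1}f$. Its far field gives
\begin{equation}\label{A.3}
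S(\lambda)=I-\frac{i\pi\lambda^{n-2}}{(2\pi)^n}\,E_-(\lambda)\,\cS(\lambda)^{-1}E_+(\lambda),
\end{equation}
where
\[
(E_+(\lambda)g)(x)=\int_{\bbS}e^{i\lambda\omega\cdot x}g(\omega)\,d\omega,\qquad
(E_-(\lambda)\phi)(\omega)=\int_\Gamma e^{-i\lambda\omega\cdot x}\phi(x)\,dS(x).
\]
By analytic continuation, \eqref{A.3} holds for $\Im\lambda>0$. In the notation \eqref{2.1}, $E_+(i\sigma)=EJ$ and $E_-(i\sigma)=E^*$.

\begin{thebibliography}{99}

\bibitem{Be73} J.~T.~Beale, {\it Scattering frequencies of resonators}, Comm. Pure Appl. Math. {\bf 26}, 549--563 (1973).

\bibitem{Ch05} T.~Christiansen, {\it Several complex variables and the distribution of resonances in potential scattering}, Comm. Math. Phys. {\bf 259}, 711--728 (2005).

\bibitem{Ch17} T.~J.~Christiansen, {\it Lower bounds for resonance counting functions for obstacle scattering in even dimensions}, Amer. J. Math. {\bf 139}, 617--640 (2017).

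\bibitem{DZ19} S.~Dyatlov and M.~Zworski, {\it Mathematical Theory of Scattering Resonances}, Amer. Math. Soc., Providence, RI, 2019.

\bibitem{EP95} J.-P.~Eckmann and C.-A.~Pillet, {\it Spectral duality for planar billiards}, Comm. Math. Phys. {\bf 170}, 283--313 (1995).

\bibitem{Ge88} C.~G\'erard, {\it Asymptotique des p\^oles de la matrice de scattering pour deux obstacles strictement convexes}, M\'em. Soc. Math. France {\bf 31} (1988).

\bibitem{GMZ07} F.~Gesztesy, M.~Mitrea, and M.~Zinchenko, {\it Variations on a theme of Jost and Pais}, J. Funct. Anal. {\bf 253}, 399--448 (2007).

\bibitem{Ik83} M.~Ikawa, {\it On the poles of the scattering matrix for two strictly convex obstacles}, J. Math. Kyoto Univ. {\bf 23}, 127--194 (1983).

\bibitem{Ka80} T.~Kato, {\it Perturbation Theory for Linear Operators}, 2nd ed., Springer, Berlin, 1980.

\bibitem{LP69} P.~D.~Lax and R.~S.~Phillips, {\it Decaying modes for the wave equation in the exterior of an obstacle}, Comm. Pure Appl. Math. {\bf 22}, 737--787 (1969).

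\bibitem{LP89} P.~D.~Lax and R.~S.~Phillips, {\it Scattering Theory}, revised ed., Academic Press, Boston, 1989.

\bibitem{Mc00} W.~McLean, {\it Strongly Elliptic Systems and Boundary Integral Equations}, Cambridge Univ. Press, Cambridge, 2000.

\bibitem{Me84} R.~B.~Melrose, {\it Polynomial bound on the distribution of poles in scattering by an obstacle}, Journ\'ees \'Equations aux D\'eriv\'ees Partielles, Saint-Jean-de-Monts, 1984.

\bibitem{Me88} R.~B.~Melrose, {\it Weyl asymptotics for the phase in obstacle scattering}, Comm. Partial Differential Equations {\bf 13}, 1431--1439 (1988).

\bibitem{PZ99} V.~Petkov and M.~Zworski, {\it Breit--Wigner approximation and the distribution of resonances}, Comm. Math. Phys. {\bf 204}, 329--351 (1999).

\bibitem{PZ01} V.~Petkov and M.~Zworski, {\it Semi-classical estimates on the scattering determinant}, Ann. Henri Poincar\'e {\bf 2}, 675--711 (2001).

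\bibitem{Ra95} T.~Ransford, {\it Potential Theory in the Complex Plane}, Cambridge Univ. Press, Cambridge, 1995.

\bibitem{SZ93} J.~Sj\"ostrand and M.~Zworski, {\it Lower bounds on the number of scattering poles}, Comm. Partial Differential Equations {\bf 18}, 847--857 (1993).

\bibitem{St99} P.~Stefanov, {\it Quasimodes and resonances: sharp lower bounds}, Duke Math. J. {\bf 99}, 75--92 (1999).

\bibitem{St06} P.~Stefanov, {\it Sharp upper bounds on the number of the scattering poles}, J. Funct. Anal. {\bf 231}, 111--142 (2006).

\bibitem{Zw17} M.~Zworski, {\it Mathematical study of scattering resonances}, Bull. Math. Sci. {\bf 7}, 1--85 (2017).

\end{thebibliography}

\end{document}
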